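# A stable self-consistent Einstein universe in graph-theory induced gravity with degenerate fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein universe in induced gravity with scalar, Dirac and vector masses given by graph Laplacians. Keeping the graphs finite and the fermion shells discrete, we prove that self-consistent static solutions exist for every admissible choice of graphs. We also derive the exact equation for small oscillations of the radius. Solutions with a large fermion energy per field are always unstable, but stable solutions exist. For suitably tuned unions of products of cycle graphs, the induced Newton and cosmological constants are positive and every homogeneous isotropic mode has a real frequency. Neither the Eddington mode nor a runaway mode is present.

## I. Introduction

In Sakharov's proposal, the gravitational action is generated by the vacuum fluctuations of matter [1]. The induced constants become calculable when the divergences cancel among the fields [2]. Kan and Shiraishi arranged this by taking the mass matrices from graph Laplacians [3].

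Kan, Kobayashi and Shiraishi [4] looked for an Einstein universe supported by degenerate fermions in such a model. They located one numerically for unions of large cycle graphs, using a continuum formula for the Fermi gas and discarding a remaining pole. They did not expect it to be stable. At finite temperature, Ref. [5] concluded from two examples that one-loop effects do not provide stability. Both judgments rest on the shape of a static potential.

The question extends beyond these models. The classical Einstein universe has Eddington's growing mode [6]. Static solutions with quantum sources were found in [7], and Sanders classified the symmetric ones for a scalar field [8]. Stabilization by the Casimir effect was suggested in [9]. Stable solutions have been reported when the vacuum energy is a prescribed function of the radius [10], and in classical $f(R)$ gravity [11].

The actual response of quantum fields is nonlocal in time, however, and tends to add runaway modes [12]. The flat-space stability results of [13] and [14] respectively exclude Planck-scale perturbations and concern a toy model. The Einstein–Klein–Gordon system linearized about flat space was recently proved unstable for physically admissible renormalization constants [15].

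Here we treat the model of [4] with exact mode sums. We replace its numerical solution by an existence theorem for all graphs, and we find two obstructions to stability. Our main result is a family of solutions that avoids both and has no growing homogeneous isotropic mode at any frequency. We know of no earlier Einstein universe for which this has been shown with the full quantum response. Anisotropic and inhomogeneous perturbations are not treated.

Section II specifies the model, and §III evaluates its energy and response function. Existence is proved in §IV. Section V gives the criteria for stability and instability, and §VI constructs the stable solutions. The last section lists what remains open.

## II. UV-finiteness condition and graph-based mass matrices

Following [3,4], we take three graphs $G_S,G_D,G_V$ with $N$ vertices each, a common degree matrix, and at least one edge. The matter consists of $N$ minimally coupled real scalars, $N$ Dirac fields and $N$ Stueckelberg vectors, with
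$$M_s^2=f^2\Delta(G_s),\qquad s=S,D,V,$$
where $\Delta$ is the graph Laplacian. Since the degrees agree,
$$\mathrm{Tr}\,M_S^{2p}=\mathrm{Tr}\,M_D^{2p}=\mathrm{Tr}\,M_V^{2p},\qquad p=0,1,2. \tag{2.1}$$

The number $Z_s$ of massless fields of type $s$ is the number of components of $G_s$. A massless vector stands for a Maxwell field together with a massless scalar. Constant modes of massless scalars are given zero momentum. If the masses are realized through fields on the edges, the decoupled edge modes in excess of this content are left out.

There is no bare Einstein or cosmological term. The induced Newton constant $G_N$ and vacuum energy density $V_0$ are finite by (2.1). With the sign and normalization of [2,5], they are
$$A\equiv\frac{3\pi}{4G_N}=\frac1{16}\mathrm{Tr}\left[M_S^2\ln M_S^2+2M_D^2\ln M_D^2-3M_V^2\ln M_V^2\right],$$
$$B\equiv2\pi^2V_0=\frac1{32}\mathrm{Tr}\left[M_S^4\ln M_S^2-4M_D^4\ln M_D^2+3M_V^4\ln M_V^2\right]. \tag{2.2}$$
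These expressions will be recovered in (3.8).

## III. Evaluation of the energy and the response function on $S^3$

### A. Mode sums

Let $ds^2=a^2(-d\eta^2+d\Omega_3^2)$ and $\sigma=\ln a$. For a field of mass $m$ put $x=ma$. A prime denotes $\partial_\sigma=x\partial_x$, and a dot denotes $\partial_\eta$.

Each bosonic mode is an oscillator with Lagrangian $\frac12\kappa^2(\dot q^2-\omega^2q^2)$. Here $\kappa\propto a$ for a scalar and $\kappa=1$ for a transverse vector. For a longitudinal vector, eliminating the time component gives $\kappa\propto a/\omega$. We set $b=(\ln\kappa^2\omega)'$.

Each Dirac mode is a pair of levels with one-particle Hamiltonian $n\tau_3+x\tau_1$, where $\tau_i$ are Pauli matrices. We set $b=\sqrt2\,[\arctan(x/n)]'$. The data are as follows.

| mode | $n$ | degeneracy $d$ | $\omega^2$ | $b^2$ |
|---|---|---|---|---|
| scalar | $1,2,\dots$ | $n^2$ | $n^2-1+x^2$ | $(2+x^2/\omega^2)^2$ |
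| longitudinal | $2,3,\dots$ | $n^2$ | $n^2-1+x^2$ | $(2-x^2/\omega^2)^2$ |
| transverse | $2,3,\dots$ | $2(n^2-1)$ | $n^2+x^2$ | $x^4/\omega^4$ |
| Dirac | $\frac32,\frac52,\dots$ | $2(n^2-\frac14)$ | $n^2+x^2$ | $2n^2x^2/\omega^4$ |

Let $H(\sigma)$ be the total Hamiltonian in conformal time. The semiclassical Einstein equations are the constraint $\langle H\rangle=0$ and the trace equation $\langle H'\rangle=0$.

We put the bosons in their ground states and occupy the upper Dirac levels with probability $\nu$, uniformly in each shell. For constant $a$,
$$F\equiv\langle H\rangle=\sum_{\rm bosons}\frac{d\,\omega}2-\sum_{\rm Dirac}d\,(1-\nu)\,\omega ,$$
which is $a$ times the energy. The Hellmann–Feynman theorem turns the field equations into
$$F=F'=0. \tag{3.1}$$

Now let $\delta\sigma\propto e^{-i\sqrt z\,\eta}$. In each mode, $H'$ connects the ground state $|0\rangle$ to just one other state $|1\rangle$, lying $2\omega$ higher. The Gaussian wave function for bosons, and the two-level eigenvectors for fermions, give
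$$|\langle1|\partial_\sigma0\rangle|^2=b^2/8 .$$
The Kubo formula for the mode is
$$\delta\langle H'\rangle=\left[\langle H''\rangle-\frac{4\omega\,|\langle 1|H'|0\rangle|^2}{4\omega^2-z}\right]\delta\sigma .$$
At $z=0$ the bracket is the second derivative of the ground-state energy. Also, $|\langle1|H'|0\rangle|=2\omega|\langle1|\partial_\sigma0\rangle|$, and a completely filled pair of Dirac levels does not respond. Summing over modes gives $\delta\langle H'\rangle=-2\mathcal D(z)\,\delta\sigma$, where
$$\mathcal D(z)=zK(z)-\tfrac12F'',\qquad K(z)=\frac14\sum\frac{d\,(1-\nu)\,\omega\,b^2}{4\omega^2-z}, \tag{3.2}$$
with $\nu=0$ for bosons.

The quantity $d\langle H\rangle/d\eta=\dot\sigma\langle H'\rangle$ is of second order, so the linearized constraint holds automatically for $z\ne0$. The normal modes of the radius are therefore the zeros of $\mathcal D$.

### B. Large-mass expansion

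Consider one field of type $s$ in its vacuum. The nonsummable terms at large $n$ are linear combinations of $1,x^2,x^4$ in $F$, and of $1,x^2,z$ in $K$. Subtracting them defines finite functions $F_s(x)$ and $K_s(z;x)$, up to polynomials of the same form. We fix these polynomials by the behavior at large $x$.

The summands are even in $n$, so each sum can be written as half a sum over $\mathbb Z$ or $\mathbb Z+\frac12$. Only the vector needs boundary corrections, from the transverse term $n=0$ and the longitudinal terms $n=\pm1$. These are oscillators with $\omega=x$ and $b=1$, and they enter with opposite signs and cancel.

After three derivatives in $x^2$ the sums converge. For large $x$ and bounded $z$, the summands are analytic in the strip $|\mathrm{Im}\,n|<x/2$. Poisson summation then replaces the sums by integrals with an exponentially small error.

Write $\omega^2=n^2+Q$ and $J_p=\int_0^\infty n^2\omega^{-p}dn$. Up to the subtracted polynomials,
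$$J_{-1}=\frac{Q^2\ln Q}{16},\quad J_1=\frac{Q\ln Q}4,\quad J_3=-\frac{\ln Q}2,$$
$$J_5=\frac1{3Q},\quad J_7=\frac2{15Q^2},\quad J_9=\frac8{105Q^3},$$
and $J_p\propto Q^{(3-p)/2}$ for larger $p$. Expansion in $z$ and integration by parts give:

| mode | $F$ | coefficient of $(z/4)^r$ in $K$ |
|---|---|---|
| scalar ($+$), longitudinal ($-$) | $\frac12J_{-1}$ | $\frac1{16}\left(4J_{2r+1}\pm4x^2J_{2r+3}+x^4J_{2r+5}\right)$ |
| transverse | $J_{-1}+J_1$ | $\frac{x^4}8\left(J_{2r+5}-(2r+5)J_{2r+7}\right)$ |
| Dirac | $-2J_{-1}-\frac12J_1$ | $\frac{x^2}4\left(\frac3{2r+3}J_{2r+3}-\frac14J_{2r+5}\right)$ |

The terms with $r\ge3$ are $O(x^{-4})$. Inserting $Q=x^2-1$ or $Q=x^2$ and dropping the polynomials, we obtain
$$F_s=(\beta_sx^4-\alpha_sx^2+\gamma_s)\ln x^2-\frac{\gamma_s}{3x^2}+O(x^{-4}), \tag{3.3}$$
$$K_s=-\left[\alpha_sx^2+\gamma_s(z+2)\right]\ln x^2+\frac{k_s(z)}{x^2}+O(x^{-4}), \tag{3.4}$$
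with the following coefficients.

| $s$ | $\beta_s$ | $\alpha_s$ | $\gamma_s$ | $k_s(z)$ |
|---|---|---|---|---|
| $S$ | $\frac1{32}$ | $\frac1{16}$ | $\frac1{32}$ | $\frac{11}{96}+\frac9{160}z+\frac{17}{2240}z^2$ |
| $D$ | $-\frac18$ | $\frac18$ | $0$ | $-\frac1{480}z+\frac1{1120}z^2$ |
| $V$ | $\frac3{32}$ | $-\frac3{16}$ | $\frac1{32}$ | $-\frac1{96}-\frac1{480}z+\frac9{2240}z^2$ |

Equation (3.3) may be differentiated in $\sigma$, and (3.4) is uniform for bounded complex $z$. The $1/x^2$ terms correspond to the sixth-order Schwinger–DeWitt action [16].

### C. Covariant subtraction

We use Pauli–Villars regularization, which preserves covariance [17]. We subtract three multiplets $(S,D,V)$ with masses $\mathcal M_j^2=j\mathcal M^2$, $j=1,2,3$, and weights $c_j$ fixed by
$$\sum_jc_j\mathcal M_j^{2p}=\mathrm{Tr}\,M_s^{2p},\qquad p=0,1,2.$$
All sums then converge, and all the subtracted polynomials cancel. The weights stay bounded as $\mathcal M\to\infty$.

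We have $\sum_s\beta_s=\sum_s\alpha_s=0$ and $\sum_s\gamma_s=\frac1{16}$. In the limit, the regulators therefore add only $-\Gamma_0$ to $F$ and $\Gamma_0(z+2)$ to $K$, where $\Gamma_0=\frac1{16}\sum_jc_j\ln(\mathcal M_j^2a^2)$.

For constant $\Gamma_0$, these are exactly the contributions of the action
$$\frac{\Gamma_0}{72\pi^2}\int\!\sqrt{-g}\,R^2\,d^4x=\Gamma_0\int(1+\ddot\sigma+\dot\sigma^2)^2d\eta .$$
A single $R^2$ counterterm thus removes the divergence. Its finite part defines a length $\ell$, and we find
$$F=\sum_{\rm fields}F_s(x)-\frac N8\ln\frac a\ell+\rho,\qquad\rho\equiv\sum_{\rm occ}\omega, \tag{3.5}$$
$$K=\sum_{\rm fields}K_s(z;x)+\frac N8(z+2)\ln\frac a\ell-\frac14\sum_{\rm occ}\frac{\omega b^2}{4\omega^2-z}. \tag{3.6}$$
Here $\sum_{\rm occ}$ means $\sum d\,\nu$.

The divergence just removed is the pole discarded in [4]. The accompanying $\ln a$ was also dropped there, but covariance requires it. Hence (3.5) differs from the potential used in [4].

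We shall need the case where the smallest nonzero $x$, denoted $x_{\min}$, is large. Define
$$I_s=\sum_{m>0}\frac1{x^2}=\frac{\mathrm{Tr}'\Delta(G_s)^{-1}}{f^2a^2},\qquad\Gamma=\frac N8\ln\frac a\ell-\sum_{{\rm fields},\,m>0}\gamma_s\ln x^2, \tag{3.7}$$
where $\mathrm{Tr}'$ omits zero modes. Put $I=\sum_sI_s$ and $Z=\sum_sZ_s$. Then $\Gamma'=(Z_S+Z_V)/16$, and $\Gamma$ can be given any real value by the choice of $\ell$.

By (2.1), the vacuum parts of (3.5) and (3.6) become
$$F_{\rm vac}=Ba^4-Aa^2-\Gamma-\frac{I_S+I_V}{96}+O\!\left(Z+\frac I{x_{\min}^2}\right), \tag{3.8}$$
$$K_{\rm vac}=-Aa^2+\Gamma(z+2)+\sum_sI_sk_s(z)+O\!\left(Z+\frac I{x_{\min}^2}\right). \tag{3.9}$$
The error constants do not depend on the graphs or on $\ell$. The first estimate holds with two derivatives. The second is locally uniform for $z\notin[12,\infty)$, since the poles due to massless fields begin at $z=12$.

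## IV. Degenerate fermions and self-consistent universes

At zero temperature, a mean fermion number $\mathcal N$ fills the lowest levels up to a common chemical potential. Write $F_{\mathcal N}(a)$ for the resulting $F$. It is the minimum of (3.5) over all occupations with total $\mathcal N$.

Suppose $F_{\mathcal N}$ has a local minimum at some radius. Freezing the occupations there gives a smooth function that lies above $F_{\mathcal N}$ and touches it at that radius. This function is therefore stationary there. Thus any local minimum with value zero solves (3.1), even at a level crossing.

The logarithm in (3.5) makes $F_{\mathcal N}\to+\infty$ as $a\to0$. Using the optimal occupations at $a=1/f$ as trial occupations at $a=1/(2f)$ gives
$$F_{\mathcal N}(1/f)-F_{\mathcal N}(1/2f)\ge{\rm const}+\frac38\sum_{\rm occ}\frac{x^2}\omega\bigg|_{a=1/f}.$$
The right side tends to infinity with $\mathcal N$, because at least one Dirac field is massive. For large $\mathcal N$, the minimum of $F_{\mathcal N}$ over $0<a\le1/f$ is therefore attained in the interior.

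Its value has the form $h(\mathcal N)+\frac N8\ln\ell$. The function $h$ is continuous, since the Fermi level is locally bounded. It increases with slope at least $3/2$, since $\omega\ge3/2$. For every sufficiently small $\ell$, some $\mathcal N$ therefore makes the minimum vanish.

If $V_0>0$, then (3.8) gives $F_{\mathcal N}\to+\infty$ also as $a\to\infty$. We can then minimize over all $a$ for every $\mathcal N\ge0$, and define $\ell_c$ by $\min_aF_{\rm vac}=0$. For $\ell<\ell_c$ the same continuity argument gives a solution. For $\ell\ge\ell_c$ we have $F\ge\rho>0$ whenever $\mathcal N>0$, so there is none. This proves:

**Result 1.** *Every triple of graphs in §II has a self-consistent Einstein universe with degenerate fermions for all sufficiently small $\ell$. If $V_0>0$, a solution with $\mathcal N>0$ exists if and only if $\ell<\ell_c$.*

## V. Oscillations of the radius

We call a solution *unstable* if $\mathcal D$ has a zero outside $[0,\infty)$. We call it *stable* if all zeros are real, positive and simple.

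As a check, keep only $A$, $B$ and massless fermions. Then (3.1) and (3.2) give $\mathcal D=-Aa^2(z+2)$, which is Eddington's mode for radiation. This happens at a minimum of $F$, so the type of a static extremum does not decide stability.

### A. A criterion for stability

Spectral representations were used to study flat-space stability in [13,14]. In our case only the terms of order $z^0$ and $z^1$ in $K$ needed subtraction. Hence
$$\mathcal D(z)=(\text{real polynomial of degree}\le2)+\sum_j\frac{w_jz^3}{z_j-z}, \tag{5.1}$$
where $z_j=4\omega^2$ and $w_j=d(1-\nu)\omega b^2/(4z_j^2)$. We keep only the terms with $w_j>0$.

The sum $\sum w_j/z_j$ converges, while $\sum w_j$ diverges because of the scalar modes. Dividing (5.1) by $z^2$ shows that
$$\mathcal D(z)\to-\infty\qquad\text{as }z\to-\infty. \tag{5.2}$$

Suppose that $\mathcal D$ has three distinct positive zeros $\zeta_1,\zeta_2,\zeta_3$ below its first pole, and let $q(z)=\prod_i(z-\zeta_i)$. Take the divided difference of (5.1) at the four points $\zeta_1,\zeta_2,\zeta_3,z$. This removes all quadratic polynomials and leaves
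$$\mathcal D(z)=q(z)\,\Phi(z),\qquad\Phi(z)=\sum_j\frac{w_jz_j^3}{q(z_j)}\,\frac1{z_j-z}. \tag{5.3}$$

All the coefficients in $\Phi$ are positive. So $\mathrm{Im}\,\Phi$ has the sign of $\mathrm{Im}\,z$, and $\Phi>0$ on the real axis below the first pole. Also $d\Phi/dz>0$ between poles. Every zero of $\mathcal D$ is thus real, positive and simple.

The response is also bounded in time. The real meromorphic function $-1/\Phi$ maps the upper half-plane into itself and is regular at $0$. By Chebotarev's theorem [18], such a function has the form
$$u+vz+\sum_{k\ge4}\frac{t_k\,z}{\zeta_k(\zeta_k-z)},\qquad t_k>0,\quad\sum_k\frac{t_k}{\zeta_k^2}<\infty ,$$
where the $\zeta_k$ are its poles. Divide by $q$ and take partial fractions term by term. The $k$th term has residues $O(t_k/\zeta_k^2)$, so
$$\frac1{\mathcal D}=\sum_{k\ge1}\frac{r_k}{z-\zeta_k},\qquad\sum_k|r_k|<\infty .$$
The retarded Green function, $-\sum_kr_k\sin(\sqrt{\zeta_k}\,\eta)/\sqrt{\zeta_k}$ for $\eta>0$, is therefore bounded.

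**Lemma.** *If $\mathcal D$ has three distinct positive zeros below its first pole, the solution is stable and its retarded Green function is bounded.*

### B. Dense fermions

Put $y=z+2$. On a solution of (3.1) we may write
$$\mathcal D=zK-\tfrac12F''+2F'-y\left(2F-\tfrac12F'\right). \tag{5.4}$$
In this combination the terms $Ba^4$ and $Aa^2$ cancel identically, and a constant $\Gamma$ contributes $\Gamma y^2$.

The occupied levels contribute $W-Py+R_F$, where
$$W=\sum_{\rm occ}\left(\frac{x^2}\omega+\frac{x^4}{2\omega^3}\right),\qquad P=\sum_{\rm occ}\left(2\omega-\frac{x^2}{2\omega}\right)\ge\frac32\rho,$$
$$R_F=-\frac z4\sum_{\rm occ}\frac{\omega b^2}{4\omega^2-z}.$$
We have $R_F\ge0$ at $y=0$. Since $b^2\le2x^2/\omega^2$ and $\omega\ge3/2$, we also have $|R_F|\le W/6$ for $|y|\le1$.

By (3.3), (3.4) and continuity in $x$, the vacuum of one field contributes
$$-\gamma_sy^2\ln(1+x^2)+(y-4)\beta_sx^4-y\alpha_sx^2+O(1),$$
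uniformly for $x\ge0$ and $|y|\le1$. The $x^4$ and $x^2$ terms cancel in the sum over fields by (2.1). Hence there is a universal constant $c_0$ such that
$$\mathcal D=\hat\Gamma y^2-Py+W+R_F+R_0,\qquad|R_0|\le c_0N\quad(|y|\le1),$$
for some real $\hat\Gamma$.

If $W\ge c_0N$, then $\mathcal D\ge0$ at $z=-2$, and (5.2) gives a zero with $z\le-2$.

Otherwise $|W+R_F+R_0|<3c_0N$. Take the circle $|y|=\frac12$ if $|\hat\Gamma|\le4P/3$, and the circle $|y|=1$ if not. On it, $|\hat\Gamma y^2-Py|\ge P/6$. When $\rho>12c_0N$, Rouché's theorem then gives a zero with $|y|<1$.

In both cases the zero has $\mathrm{Re}\sqrt{-z}>1$, which proves:

**Result 2.** *For any graphs and any $\ell$, a solution whose fermions carry energy greater than $12c_0N/a$ is unstable. Its growth rate in proper time exceeds $1/a$.*

### C. A condition on the graphs

Consider a sequence of solutions with $x_{\min}\to\infty$, $Z=o(I)$ and $I_s/I\to i_s$. Equations (3.8), (3.9) and (5.4) give, locally uniformly,
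$$\mathcal D=\sum_sI_sp_s(z)+\Gamma y^2-Py+W+o(I+W),\qquad p_s=zk_s(z)+\gamma_s(z+4).$$
For $s=S,D,V$, the cubics $p_s$ have leading coefficients $(17,2,9)/2240$. Their values at $y=0$ are $(-2,-13,36)/840$.

Suppose none of the solutions is unstable. Then $\mathcal D<0$ at $z=-2$ by (5.2), so $W=O(I)$.

If $(|\Gamma|+P)/I$ were unbounded, a subsequence of $\mathcal D/(|\Gamma|+P)$ would converge to a nonzero polynomial vanishing at $y=0$. Hurwitz's theorem would then give zeros near $z=-2$, a contradiction. So a subsequence of $\mathcal D/I$ converges to a cubic.

By Hurwitz's theorem again, all three roots of this cubic satisfy $y\ge2$. Its value at $y=0$ is thus at most $-8$ times its leading coefficient. Since $W\ge0$, we get
$$\frac{-2i_S-13i_D+36i_V}{840}\le-\frac{17i_S+2i_D+9i_V}{280}.$$
Rearranging gives:

**Result 3.** *In the limit $x_{\min}\to\infty$ with $Z=o(I)$, instability can be avoided only if*
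$$i_D\ge7i_S+9i_V. \tag{5.5}$$

In this regime, then, three equal spectra are never stable. The Dirac graph must have a much larger $\mathrm{Tr}'\Delta^{-1}$ than the bosonic graphs.

## VI. Graph-based construction of a stable universe

The trace $\mathrm{Tr}'\Delta^{-1}$ per vertex is bounded on a three-dimensional lattice, but grows logarithmically on a two-dimensional one. We use this difference to satisfy (5.5).

### A. The graphs

Let $C_n$ be the cycle graph and $\square$ the Cartesian product. For large $L$ define
$$T_0=C_3\square C_3\square C_L\square C_L,\qquad T_1=C_3\square C_L\square C_L\square C_L,\qquad T_2=C_6\square C_L\square C_L\square C_L .$$
All three are 8-regular. Their nonzero Laplacian eigenvalues $\lambda$ lie in $[16/L^2,16]$.

We build each $G_s$ as a disjoint union of copies of these, with the following fractions of its $N$ vertices.

| | $T_0$ | $T_1$ | $T_2$ |
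|---|---|---|---|
| $G_S$ | $0$ | $\frac12+u_S$ | $\frac12-u_S$ |
| $G_V$ | $0$ | $\frac12+u_V$ | $\frac12-u_V$ |
| $G_D$ | $\epsilon$ | $\frac12(1-\epsilon)$ | $\frac12(1-\epsilon)$ |

Any rational $0<\epsilon<1$ and rational $|u_S|,|u_V|<\frac12$ can be realized for a suitable $N$.

Let $A_i$, $B_i$ and $\theta_i(t)$ be the averages of $\lambda\ln\lambda$, $\lambda^2\ln\lambda$ and $e^{-\lambda t}$ over the spectrum of $T_i$. A bar denotes the mean of the values for $i=1,2$. Then (2.2) reads
$$\frac{16A}{Nf^2}=(u_S-3u_V)(A_1-A_2)+2\epsilon(A_0-\bar A),$$
$$\frac{32B}{Nf^4}=(u_S+3u_V)(B_1-B_2)-4\epsilon(B_0-\bar B). \tag{6.1}$$

The averages of $1,\lambda,\lambda^2$ agree for $T_1$ and $T_2$. Hence
$$A_1-A_2=\int_0^\infty\frac{dt}{t^2}(\theta_1-\theta_2),\qquad B_2-B_1=2\int_0^\infty\frac{dt}{t^3}(\theta_1-\theta_2).$$
The normalized heat trace factorizes over Cartesian products, and that of $C_L$ is at least $e^{-4t}$. The spectra $\{0,3,3\}$ of $C_3$ and $\{0,1,1,3,3,4\}$ of $C_6$ then give
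$$\theta_1-\theta_2\ge\tfrac16e^{-12t}(1-e^{-t})^3(1+e^{-t}).$$

So $A_1-A_2$ and $B_2-B_1$ have positive lower bounds independent of $L$. All the $A_i$ and $B_i$ are bounded. We can therefore fix a small rational $\epsilon>0$, independent of $L$, with the following property. As $(u_S,u_V)$ ranges over $|u_S|,|u_V|<\frac12$, the pair (6.1) covers a fixed neighborhood of the origin.

### B. The scales

The eigenvalues of a product of copies of $C_L$ are labeled by integer vectors $\mathbf k$ with $|k_i|\le L/2$. They lie between $16|\mathbf k|^2/L^2$ and $4\pi^2|\mathbf k|^2/L^2$. Exciting a factor $C_3$ or $C_6$ adds at least $1$.

Summing over $\mathbf k$ shows that $\mathrm{Tr}'\Delta^{-1}$ per vertex is $O(1)$ for $T_1$ and $T_2$, and of exact order $\ln L$ for $T_0$.

Choose the reference radius
$$a_*=\frac{L(\ln L)^{1/4}}f,$$
and put $\delta=I_D(a_*)/1120$. At this radius, with $\asymp$ denoting exact order as $L\to\infty$,
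$$\delta\asymp\frac{N\sqrt{\ln L}}{L^2},\qquad I_S+I_V=O\!\left(\frac\delta{\ln L}\right),$$
$$Z\asymp Z_D\asymp\frac\delta{\sqrt{\ln L}},\qquad x_{\min}\ge4(\ln L)^{1/4}. \tag{6.2}$$
For $|\ln(a/a_*)|\le1$, the bosonic $I_s$ terms, $\Gamma'$ and the errors in (3.8) and (3.9) are thus all $o(\delta)$. These estimates are uniform in $u_S$, $u_V$ and $N$.

The ratio $\delta/N$ does not depend on $u_S$, $u_V$ or $N$, and it tends to zero. By (6.1) and the density of the rationals, for large $L$ we can choose $u_S,u_V$ so that
$$Aa_*^2=\left(\tfrac1{18}+o(1)\right)\delta,\qquad Ba_*^4=\left(\tfrac1{36}+o(1)\right)\delta. \tag{6.3}$$

### C. The solution and its modes

Fill the first $J$ shells of each of the $Z_D$ massless Dirac fields. This gives
$$\rho=Z_D\sum_{j=1}^J2j(j+1)\left(j+\tfrac12\right)=\tfrac12Z_D\,J(J+1)^2(J+2).$$
Take the largest $J$ for which $\rho\le19\delta/36$. By (6.2), $J\asymp(\ln L)^{1/8}$, and so $\rho/\delta\to19/36$.

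We also have $J+1<x_{\min}$ for large $L$. All massive levels are therefore above the Fermi level, and this is the zero-temperature state with common chemical potential $(J+1)/a$. Massless fermions have $b=0$ and constant $\omega$, so they affect neither $K$ nor $F'$.

With $\tau=\ln(a/a_*)$, equation (3.8) becomes
$$\frac F\delta=\frac{e^{4\tau}}{36}-\frac{e^{2\tau}}{18}+\frac{19}{36}-\frac\Gamma\delta+o(1),\qquad\frac{F'}\delta=\frac{e^{4\tau}-e^{2\tau}}9+o(1).$$
The limit of $F'/\delta$ changes sign at $\tau=0$. The exact $F'$ therefore has a zero at some $\tau=o(1)$, independent of $\ell$. We choose $\ell$ so that $F$ vanishes there too.

Both equations (3.1) now hold exactly, with
$$\Gamma/\delta\to\tfrac12,\qquad F''/\delta\to\tfrac29 .$$
At this solution, (3.9) gives
$$\frac K\delta\to-\frac1{18}+\frac{z+2}2+z^2-\frac73z .$$
Hence, uniformly on $0\le z\le2$,
$$\frac{\mathcal D(z)}\delta\to z^3-\frac{11}6z^2+\frac{17}{18}z-\frac19=\left(z-\frac16\right)\left(z-\frac23\right)(z-1). \tag{6.4}$$

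For large $L$, the exact $\mathcal D$ therefore has signs $-,+,-,+$ at $z=0,\frac13,\frac56,2$. It has no pole below $z=12$, so it has three distinct positive zeros below its first pole. The Lemma applies, and we have proved our main result.

**Result 4.** *For every sufficiently large $L$ there are 8-regular graphs $G_S,G_D,G_V$, each a union of copies of $T_0,T_1,T_2$, and a length $\ell$ with the following properties.*

1. *The induced constants satisfy $G_N>0$ and $V_0>0$.*
2. *There is an exact self-consistent Einstein universe whose fermions fill $J$ closed shells, with $J\to\infty$ as $L\to\infty$.*
3. *All homogeneous isotropic normal modes of the radius have real, nonzero, simple frequencies, and the retarded Green function is bounded.*
4. *As $L\to\infty$, the three lowest frequencies in units of $1/a$ tend to $1/\sqrt6$, $\sqrt{2/3}$ and $1$.*

The large-mass expansion served only to find three sign changes. All other frequencies, including those far above the masses, are controlled by the exact identity (5.3). No runaway solution has been discarded by hand.

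Equation (6.3) gives $8\pi G_NV_0\,a^2\to3/2$. This is the same relation as in the classical radiation-filled Einstein universe, which is unstable. The new ingredient is the $I_Dk_D$ term in (3.9), the vacuum polarization of the massive Dirac fields.

Finally, $G_N/a^2\to0$. Replacing each graph by $k$ copies leaves $a$, $\ell$ and all frequencies unchanged and divides $G_N$ by $k$. The solution thus persists in the large-$N$ limit, where graviton loops are suppressed [19].

## VII. Summary and outlook

We have shown that graph-based induced gravity has self-consistent Einstein universes with degenerate fermions for every admissible triple of finite graphs. Dense fermions always make them unstable. When the massive fields are heavy and the zero modes are few, stability also requires the inequality (5.5). Unions of products of cycles satisfy it and give solutions with positive induced constants and no growing mode of the radius. The instability expected in [4,5] is therefore not a general property of these models.

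The stable solutions are finely tuned. The quantities $Aa^2$, $Ba^4$ and $\Gamma$ must all be of order $\delta$, far below their generic sizes. Once they are, the sign conditions used in (6.4) survive small changes of the parameters.

Two questions remain open. We have not decided whether unions of cycles alone, the graphs used in [4], admit a stable solution. We have also not studied anisotropic or inhomogeneous perturbations, or nonlinear evolution. The anisotropic and inhomogeneous modes involve a further coupling, that of the squared Weyl tensor, which does not enter any of the results above.
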